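\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Px}{\mathbb P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\AFF}{\operatorname{AFF}}
\newcommand{\posm}{\mathcal S_d^+}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exact simulation of affine diffusions on positive semidefinite matrices at polynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that affine diffusions on positive semidefinite matrices can be sampled without any bias, at an expected cost that is polynomial in the dimension. The linear drift is arbitrary and the process may hit the boundary of the cone. We require an invertible volatility matrix, the strict form of the drift condition for existence, and an initial matrix of rank at least $d-1$. The method is a random walk in space and time whose steps are drawn by rejection from Gaussian and noncentral chi-square variables. It rests on an explicit subsolution of the forward equation near a square-root boundary with a varying exponent, and on a Lyapunov function that controls the approach to matrices of corank two. We also obtain exact samplers for multifactor Cox--Ingersoll--Ross processes without any Feller condition, for the Gourieroux--Sufana model, and for affine processes with finitely many jumps.
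\end{abstract}

\section*{Introduction}

Let $W$ be a $d\times d$ matrix of independent Brownian motions, $d\ge2$. The continuous affine processes on the cone $\posm$ of positive semidefinite matrices are the solutions of
\begin{equation}\label{sde}
dX_t=\big(\bar\alpha+B(X_t)\big)\,dt+\sqrt{X_t}\,dW_t\,a+a^T dW_t^T\sqrt{X_t},\qquad X_0=x\in\posm .
\end{equation}
Here $a$ is a square matrix, $\bar\alpha\in\posm$, and $B$ is a linear map on symmetric matrices such that
\begin{equation}\label{inward}
x_1,x_2\in\posm,\quad \Tr(x_1x_2)=0\quad\Longrightarrow\quad \Tr(B(x_1)x_2)\ge0 .
\end{equation}
Cuchiero, Filipovi\'c, Mayerhofer and Teichmann \cite{CFMT} proved that \eqref{sde} has a unique weak solution in $\posm$ when $\bar\alpha-(d-1)a^Ta\in\posm$. We write $\AFF_d(x,\bar\alpha,B,a;T)$ for the law of $X_T$. The Wishart processes of Bru \cite{Bru} are the special case $\bar\alpha=\alpha a^Ta$, $B(x)=\mathsf bx+x\mathsf b^T$. They reach the boundary of the cone when $\alpha<d+1$.

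Ahdida and Alfonsi \cite{AA} found an exact sampler for all Wishart processes. It depends on commutation relations and on an explicit Laplace transform, both of which are lost for a general pair $(\bar\alpha,B)$. For the general equation they proposed a second-order discretization scheme. The question that remains is whether the general process can also be sampled exactly, and at what cost. Our main result answers it in the interior of the parameter set.

\begin{theorem}\label{main}
Assume that $a$ is invertible, that $\bar\alpha-(d-1)a^Ta$ is positive definite, that $B$ satisfies \eqref{inward} and that $x$ has rank at least $d-1$. For every $T>0$, Algorithm \ref{algo2} below, combined with the change of variables \eqref{normal}, stops almost surely and returns a sample of $\AFF_d(x,\bar\alpha,B,a;T)$. In the normalized case $a=I_d$, $T=1$, its expected cost is at most
\[
C\Lambda^{C}e^{Cb}\Big(1+\log^+\frac1{\lambda_2(x)}\Big),
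\]
where $C$ is an absolute constant, $\lambda_1\le\dots\le\lambda_d$ denote eigenvalues, and
\[
\delta=\lambda_1(\bar\alpha)-(d-1),\qquad \Lambda=2+d+\Tr x+\Tr\bar\alpha+\|B\|+\frac1\delta,\qquad b=\lambda_d(B^*(I_d))^+ .
\]
\end{theorem}

The number $b$ bounds the exponential growth rate of $\E\Tr X_t$, and it vanishes when $B$ does not increase the trace. The same method samples interacting square-root processes on $\R_+^d$ (Theorem \ref{orthant}), log-prices driven by either kind of volatility process (Theorem \ref{prices}), and processes with jumps (Theorem \ref{jumps}).

Let us compare these results with earlier work. The rejection method of Beskos and Roberts \cite{BR} uses Girsanov's formula and needs a gradient drift. It has been adapted to Wright--Fisher diffusions, for drift perturbations of gradient type that leave the boundary behavior unchanged \cite{JS,GHK}. Blanchet and Zhang \cite{BZ} removed the gradient condition for elliptic diffusions, with an infinite expected running time. Blanchet, Jin and Liu \cite{BJL} recently obtained a finite expected cost, in fixed dimension, for uniformly elliptic diffusions with bounded coefficients. Equation \eqref{sde} is outside the scope of these methods: it degenerates on a boundary that is attained, and its boundary behavior changes from point to point. For stochastic volatility, the samplers of Broadie and Kaya \cite{BK} and of Kang and Kang \cite{KK} treat one asset and invert a characteristic function numerically. We know of no earlier exact sampler for \eqref{sde} with a general drift.

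Our starting point is classical. If a subsolution of the forward equation starts from a point mass, the mass that it loses is a positive measure, and one may restart from this measure. This is the principle behind the walk on spheres \cite{Muller} and the walks built on Levi functions \cite{Sipin,ENS}. Three constructions make it work here.
\begin{itemize}
\item We build an explicit subsolution near a square-root boundary, with constants that are polynomial in the dimension. It is cut off along level sets of a frozen kernel, as in the heat ball formula \cite{Watson}. It carries a weight with a variable exponent, whose derivatives produce the logarithmic singularities studied by Epstein and Mazzeo \cite{EM}. An additional factor creates a positive potential that absorbs them.
\item We use a Schur complement as the normal coordinate, as in \cite{AA}, and show that the resulting chart is uniformly good on the scale of the \emph{second} smallest eigenvalue. The steps therefore do not shrink when the determinant vanishes.
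\item We show that $\sum_{i<j}\log(\lambda_i+\lambda_j)$ controls the number of steps throughout the range $\delta>0$. The function $\log\det$, used for boundary non-attainment in \cite{Bru,MPS}, needs $\delta\ge2$.
\end{itemize}

Section \ref{sec1} gives two properties of the generator. Section \ref{sec2} constructs one step of the walk, and Section \ref{sec3} proves Theorem \ref{main}. The extensions are in Section \ref{sec4}, and the cases that we do not cover are listed in Section \ref{sec5}. The longer calculations are in the appendices.

\subsection*{Notation and cost model}
\begin{itemize}
\item For symmetric matrices, $\ip xy=\Tr(xy)$, $|x|^2=\ip xx$, and $\preceq$ is the usual order. The operator norm $\|B\|$ and the adjoint $B^*$ refer to this scalar product.
\item The letters $C,C_1,C_2,\dots$ denote absolute constants, and $C$ may change from line to line. When a number $N\ge4$ has been fixed, $f\lesssim g$ means $f\le N^Cg$.
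\item We work with exact real numbers. Each of the following has unit cost: an arithmetic operation or comparison, an evaluation of $\exp$, $\log$ or a modified Bessel function, and a draw of a uniform, Gaussian or noncentral chi-square variable. Diagonalizing a symmetric $d\times d$ matrix costs $d^3$.
\end{itemize}

\section{Some properties of affine diffusions}\label{sec1}

\subsection{Normalization and infinitesimal generator}

If $a$ is invertible, the process
\begin{equation}\label{normal}
X'_t=T^{-1}(a^T)^{-1}X_{Tt}\,a^{-1}
\end{equation}
is affine with parameters $a'=I_d$, $\bar\alpha'=(a^T)^{-1}\bar\alpha a^{-1}$ and $B'(y)=T(a^T)^{-1}B(a^Tya)a^{-1}$. This follows by comparing drifts and covariations, and it preserves the assumptions of Theorem \ref{main}. From now on, $a=I_d$ and $T=1$. The generator $L$ is then determined by the drift $\bar\alpha+B(X)$ and by
\begin{equation}\label{cov}
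\frac{d\langle X_{ij},X_{kl}\rangle}{dt}=X_{ik}\delta_{jl}+X_{il}\delta_{jk}+X_{jk}\delta_{il}+X_{jl}\delta_{ik}.
\end{equation}
In particular, $L(fg)=fLg+gLf+[f,g]$, where $[f,g]=4\Tr(\nabla f\,X\,\nabla g)$.

\subsection{Exponential solutions of the backward equation}

We will identify the law of the output by testing it against the following functions. The result is standard; a short proof is in Appendix \ref{appA}.

\begin{proposition}\label{riccati}
Let $\theta\in\posm$. Let $f_0$ and $f_1$ be continuous functions on $[0,1]$, with values in the complex numbers and the complex symmetric matrices, such that $\operatorname{Re}f_0\ge0$ and $\operatorname{Re}f_1\succeq0$. There is a function $u(t,X)=\exp(-\phi(t)-\ip{\psi(t)}X)$, with $\phi$ and $\psi$ of class $C^1$, such that $|u|\le1$ on $[0,1]\times\posm$ and
\[
(\partial_t+L)u=\big(f_0(t)+\ip{f_1(t)}X\big)u,\qquad u(1,X)=e^{-\ip\theta X}.
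\]
\end{proposition}

When $f_0$ and $f_1$ vanish, It\^o's formula gives $u(0,x)=\E[e^{-\ip\theta{X_1}}]$.

\subsection{A Lyapunov function}

On $\{X\in\posm:\lambda_2(X)>0\}$ we set
\[
R=\Lambda+\Tr X,\qquad \Phi=\sum_{i<j}\log(\lambda_i+\lambda_j),\qquad \Upsilon=\sum_{i<j}\frac1{\lambda_i+\lambda_j}.
\]
The function $e^\Phi$ is a symmetric polynomial of the eigenvalues, hence a polynomial in $X$. Thus $\Phi$ is smooth on this set, including at matrices of rank $d-1$. With $D=d(d-1)/2$ and $p\ge1$, we define
\begin{gather*}
K=1+D(1+b+\|B\|),\qquad H=K+D\log R-\Phi,\\
\varpi=1+p(1+b)+2p^2,\qquad V(t,X)=e^{\varpi(1-t)}R^pH .
\end{gather*}
Since $\lambda_2\le\lambda_i+\lambda_j\le R$, we have $K\le H\le K+D\log(R/\lambda_2)$.

\begin{proposition}\label{lyap}
We have $L\Phi\ge2\delta\Upsilon-D\|B\|$ and, for $t\in[0,1]$,
\[
(\partial_t+L)V\le-R^p(1+2\delta\Upsilon).
\]
\end{proposition}

The proof is in Appendix \ref{appA}.

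\section{An exact step near a square-root boundary}\label{sec2}

\subsection{The local operators}

Let $y=(z,w)\in\R_+^k\times\R^m$, with $k\ge1$. In this section and in Appendix \ref{appB}, the index $i$ labels the coordinates of $z$, the indices $j,l$ label those of $w$, and $p,p'$ label all coordinates. We fix $N\ge\max(4,k+m)$ and a point $y^0=(z^0,0)$ with $0\le z_i^0\le N$. On the box
\[
U=\prod_i[0,z_i^0+1]\times[-1/N,1/N]^m
\]
we consider the operator
\begin{equation}\label{localop}
\LL=\sum_i\sigma_iz_i\partial_i^2+2\sum_{i,j}z_ie_{ij}\partial_i\partial_j+\sum_{j,l}A_{jl}\partial_j\partial_l+\sum_pc_p\partial_p ,
\end{equation}
where $A$ is symmetric. Its \emph{boundary exponents} are $\beta_i=(c_i/\sigma_i)|_{z_i=0}$. We regard $\beta_i$ as a function on $U$ that does not depend on $z_i$. We say that $\LL$ is \emph{$N$-regular} if the following conditions hold.
\begin{enumerate}
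\item[(i)] The functions $\sigma_i,e_{ij},A_{jl},c_p$ and their spatial derivatives of order at most two are continuous and bounded by $N$. The functions $A_{jl}$ and $c_j$ may also depend on time, in which case $A_{jl}$ is $N$-Lipschitz in time.
\item[(ii)] At time $0$ and at $y^0$, we have $\sigma_i=1$, $e_{ij}=0$ and $A=I_m$.
\item[(iii)] On $U$, we have $\sigma_i\ge1/N$ and $1/N\le\beta_i\le N$.
\end{enumerate}
The face $z_i=0$ is attainable where $\beta_i<1$, and this is allowed.

\subsection{A positive mean value formula}

Set $\beta_i^0=\beta_i(y^0)$. The frozen operator $\LL_0=\sum_i(z_i\partial_i^2+\beta_i^0\partial_i)+\sum_j\partial_j^2$ has the transition density $g_t=\bar g_t\prod_iz_i^{\beta_i^0-1}$ from $y^0$, where
\[
\bar g_t(y)=\frac{e^{-|w|^2/4t}}{(4\pi t)^{m/2}}\prod_it^{-\beta_i^0}e^{-(z_i+z_i^0)/t}F_{\beta_i^0}\Big(\frac{z_iz_i^0}{t^2}\Big),\qquad F_\beta(v)=\sum_{n\ge0}\frac{v^n}{n!\,\Gamma(\beta+n)} .
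\]
Here $F_\beta(v)=v^{(1-\beta)/2}I_{\beta-1}(2\sqrt v)$, $F_\beta'=F_{\beta+1}$ and $\partial_t\bar g_t=\LL_0\bar g_t$. Under $g_t$ the coordinates are independent, $w$ is Gaussian, and $2z_i/t$ is noncentral chi-square with $2\beta_i^0$ degrees of freedom and noncentrality $2z_i^0/t$.

With $\kappa=1/(4N)$, we define
\begin{gather*}
E_t=\log\frac{\bar g_t(y^0)}{\bar g_t},\qquad \bar E_t=E_t+N^7,\qquad \eta_t=(1-t^{1/4}\bar E_t)^+,\\
\chi(y)=\prod_iz_i^{\beta_i(y)-\beta_i^0}\exp\big(z_i^{1-\kappa}-(z_i^0)^{1-\kappa}\big).
\end{gather*}
The subsolution and its loss of mass are
\begin{equation}\label{qr}
q_t=\chi\,\eta_t^4\,g_t,\qquad r_t=\LL^*q_t-\partial_tq_t
\end{equation}
on $U\cap\{z_i>0\text{ for all }i\}$, and zero elsewhere. Here $\LL^*$ is the formal adjoint of $\LL$. The factor $\eta_t^4$ localizes the kernel. The powers in $\chi$ give it the right behavior at each boundary point, and the exponential in $\chi$ compensates for the logarithms that these powers create.

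Finally, let $g^{(0)}_t=g_t$, and let $g_t^{(i)}$ be the density $g_t$ with $\beta_i^0$ replaced by $\beta_i^0-2\kappa$. Our proposal density is
\[
\hat g_t=\frac1{k+1}\sum_{i=0}^kg^{(i)}_{t'},\qquad t'=(1+N^{-2})t .
\]

\begin{theorem}\label{step}
There are absolute constants $C_1,C_2$ such that the following holds whenever $\LL$ is $N$-regular and $0<t\le h\le N^{-C_1}$.
\begin{enumerate}
\item[(a)] The function $q_t$ is supported in $\{|y-y^0|\le1/(2N)\}$. Moreover, $r_t\ge Nq_t$ and $\int q_t\,dy\ge1/2$.
\item[(b)] The measure $\nu=\delta_h(dt)\,q_h(y)\,dy+r_t(y)\,dt\,dy$ on $(0,h]\times U$ is a probability measure. For every $\varphi\in C^{1,2}([0,h]\times U)$,
\begin{equation}\label{mean}
\int\varphi\,d\nu=\varphi(0,y^0)+\int_0^h\!\!\int q_t\,(\partial_t+\LL)\varphi\,dy\,dt .
\end{equation}
\item[(c)] We have $2q_t\le N^{C_2}\hat g_t$ and $8t^{3/4}r_t\le N^{C_2}\hat g_t$.
\end{enumerate}
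\end{theorem}

The proof is in Appendix \ref{appB}. Part (c) allows us to sample $\nu$ by rejection.

\begin{algo}[One step]\label{algo1}
\emph{Input:} an $N$-regular operator and $h\le N^{-C_1}$. \emph{Output:} $(s,y)\sim\nu$.
\begin{enumerate}
\item With probability $1/2$ set $s=h$. Otherwise set $s=h\mathsf U^4$, with $\mathsf U$ uniform on $(0,1)$.
\item Draw $y$ from $\hat g_s$.
\item Return $(s,y)$ with probability
\[
\frac{2q_h(y)}{N^{C_2}\hat g_h(y)}\quad\text{if }s=h,\qquad \frac{8h^{1/4}s^{3/4}r_s(y)}{N^{C_2}\hat g_s(y)}\quad\text{if }s<h .
\]
Otherwise go back to 1.
\end{enumerate}
\end{algo}

A trial is accepted with probability $N^{-C_2}$. The function $r_s$ is obtained by differentiating the explicit formula \eqref{qr}. Hence a trial needs $N^C$ operations and $N^C$ evaluations of the coefficients and of their first two spatial derivatives.

\section{Exact simulation on positive semidefinite matrices}\label{sec3}

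\subsection{Local coordinates}

Let $x\in\posm$ be any point with $\lambda_2(x)>0$, and let $\Lambda$ keep the value given by the initial data. An orthogonal conjugation preserves $a=I_d$, $\delta$, $\Tr\bar\alpha$, $\|B\|$ and \eqref{inward}. We may therefore assume that $x=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. Set
\[
\rho=\min(\lambda_2,1),\qquad s_{ij}=\sqrt{\rho(\lambda_i+\lambda_j)(1+\delta_{ij})/2}.
\]
For a symmetric matrix $X$, let $X_*=(X_{ij})_{i,j\ge2}$ and $X_{*1}=(X_{i1})_{i\ge2}$. Our coordinates are
\begin{equation}\label{chart}
z=\frac{X_{11}-X_{*1}^TX_*^{-1}X_{*1}}{2\rho},\qquad w_{ij}=\frac{X_{ij}-x_{ij}}{s_{ij}}\quad\big(i\le j,\ (i,j)\ne(1,1)\big).
\end{equation}
Thus $k=1$, and $x$ has the coordinates $y^0=(\lambda_1/(2\rho),0)$. We write $X(y)$ for the inverse map.

\begin{proposition}\label{chartprop}
There is an absolute constant $C_3$ such that, with $N=R(x)^{C_3}$, the operator $\rho L$ written in the coordinates \eqref{chart} is $N$-regular. Its coefficients and their first two derivatives can be evaluated in $Cd^C$ operations. For $y\in U$, the matrix $X=X(y)$ belongs to $\posm$ and satisfies
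\begin{equation}\label{onU}
\lambda_2(X)\ge\frac{\lambda_2(x)}2,\qquad \frac{\Tr x}4\le\Tr X\le2\Tr x+4,\qquad 1+2\delta\Upsilon(X)\ge\frac1{4\Lambda\rho}.
\end{equation}
\end{proposition}

The proof is in Appendix \ref{appC}. It is essential that $N$ does not depend on the small eigenvalues of $x$, which enter only through the time unit $\rho$.

\subsection{The algorithm and its complexity}

\begin{algo}[Exact simulation of $\AFF_d(x,\bar\alpha,B,I_d;1)$]\label{algo2}
Start from $(t,X)=(0,x)$. While $t<1$, do the following.
\begin{enumerate}
\item Diagonalize $X$ and form the coordinates \eqref{chart} centered at $X$.
\item Set $N=R(X)^{C_3}$ and $h=\min(N^{-C_1},(1-t)/\rho)$.
\item Draw $(s,y)$ by Algorithm \ref{algo1} for the operator $\rho L$.
\item Replace $t$ by $t+\rho s$, and $X$ by $X(y)$ expressed in the original basis.
\end{enumerate}
Return $X$.
\end{algo}

\begin{proof}[Proof of Theorem \ref{main}]
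Let $(t_n,X_n)$ be the successive states, kept constant once $t_n=1$. By \eqref{onU}, $X_n\in\posm$ and $\lambda_2(X_n)>0$ for all $n$. Write $\E_n$ for the conditional expectation given the first $n$ steps, and $R_n=R(X_n)$. For a smooth function $f$, we apply \eqref{mean} to $\varphi(s,y)=f(t_n+\rho s,X(y))$. On $\{t_n<1\}$ this gives
\begin{equation}\label{dynkin}
\E_nf(t_{n+1},X_{n+1})=f(t_n,X_n)+\rho\int_0^h\!\!\int q_s(y)\,\big((\partial_t+L)f\big)(t_n+\rho s,X(y))\,dy\,ds .
\end{equation}

\emph{Cost.} The conditional expected cost of step $n+1$ is at most $R_n^{C_4}$ for an absolute constant $C_4$. We take $p=C_1C_3+C_4+1$ in the definition of $V$, and we set $V_n=V(t_n,X_n)\mathbf 1_{t_n<1}$. We claim that
\begin{equation}\label{decrement}
\E_nV_{n+1}\le V_n-\frac{4^{-p}}8R_n^{C_4}\qquad\text{on }\{t_n<1\}.
\end{equation}
Note that $R\ge R_n/4$ on $U$, by \eqref{onU}.

Suppose first that $h=N^{-C_1}<(1-t_n)/\rho$. By Proposition \ref{lyap}, \eqref{onU} and Theorem \ref{step}(a), the last term in \eqref{dynkin} with $f=V$ is at most
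\[
-\rho\cdot\frac h2\cdot\frac{(R_n/4)^p}{4\Lambda\rho}.
\]
Since $h=R_n^{-C_1C_3}$ and $\Lambda\le R_n$, this gives \eqref{decrement}.

Suppose next that $h=(1-t_n)/\rho$. The last term in \eqref{dynkin} is nonpositive. With conditional probability $\int q_h\ge1/2$ we have $t_{n+1}=1$. On this event $V_{n+1}=0$, whereas $V(t_{n+1},X_{n+1})\ge(R_n/4)^p$. So \eqref{decrement} holds again.

Summing over $n$, we obtain
\[
\E\sum_{n:\,t_n<1}R_n^{C_4}\le8\cdot4^p\,V(0,x).
\]
Thus the algorithm stops almost surely. The cost bound follows from $R(x)\le2\Lambda$, $b\le\sqrt d\,\|B\|$ and $H(x)\le K+D\log(R(x)/\lambda_2(x))$.

\emph{Exactness.} Let $u$ be given by Proposition \ref{riccati} with $f_0=0$ and $f_1=0$. By \eqref{dynkin}, $u(t_n,X_n)$ is a bounded martingale. Its limit is $e^{-\ip\theta{\hat X}}$, where $\hat X$ is the output. Hence $\E[e^{-\ip\theta{\hat X}}]=u(0,x)$ for all $\theta\in\posm$, and $\hat X$ has the required law.
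\end{proof}

Since $\nu$ does not charge $\{z=0\}$, the output is almost surely positive definite. By the Markov property, repeated calls therefore sample the process exactly on any finite time grid.

\section{Extensions and an application in finance}\label{sec4}

\subsection{Multifactor Cox--Ingersoll--Ross processes}

Consider the process on $\R_+^d$, $d\ge1$, given by
\begin{equation}\label{cir}
dX^i_t=\big(\alpha_i+(BX_t)_i\big)\,dt+2\sqrt{X^i_t}\,dW^i_t,\qquad X_0=x,
\end{equation}
where $\alpha_i>0$ and $B_{ij}\ge0$ for $i\ne j$. Other nonzero volatilities and other horizons reduce to this case and to $T=1$ by scaling. We define $\Lambda$ and $R$ as before, with sums of coordinates in place of traces, $\delta=\min_i\alpha_i$ and $b=\max_j(\sum_iB_{ij})^+$.

\begin{theorem}\label{orthant}
For every $x\in\R_+^d$, the law of $X_1$ can be sampled exactly at an expected cost of at most $C\Lambda^Ce^{Cb}$.
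\end{theorem}

\begin{proof}
We run Algorithm \ref{algo2} with $k=d$, $m=0$, $\rho=1$ and the coordinates $z=X/2$. The generator has the form \eqref{localop}, with $\sigma_i=1$ and $2\beta_i=\alpha_i+\sum_{j\ne i}B_{ij}X^j\ge\delta$. It is therefore $R^C$-regular at the current state. By Theorem \ref{step}(a), $R$ changes by at most $1$ on the support of $q_s$. The bound \eqref{LRp} in Appendix \ref{appA} still holds, so that $V=e^{\varpi(1-t)}R^p$ satisfies $(\partial_t+L)V\le-R^p$. Proposition \ref{riccati} holds with the same proof, for vectors multiplied coordinatewise. The proof of Theorem \ref{main} now applies.
\end{proof}

\subsection{Log-prices and the Gourieroux--Sufana model}

Let $X$ be as in Theorem \ref{main}, normalized, or as in Theorem \ref{orthant}. Let $Z$ be an independent Brownian motion in $\R^{d'}$, and set
\begin{equation}\label{Y}
dY_t=M(t,X_t)\,dt+\sqrt{\Sigma(t,X_t)}\,dZ_t .
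\end{equation}
We assume that $M$ and $\Sigma$ are affine in $X$, with coefficients that are $C^1$ in $t$ and can be evaluated at unit cost. We also assume that $\Sigma\succeq0$ on the state space. We enlarge $\Lambda$ so that it bounds $d'$, the $C^1$ norms of these coefficients, $1/\lambda_1(\Sigma(0,x))$ and, in the matrix case, $1/\lambda_2(x)$.

\begin{theorem}\label{prices}
If $\Sigma(0,x)$ is positive definite, then $(X_1,Y_1)$ can be sampled exactly at an expected cost of at most $C\Lambda^Ce^{Cb}$.
\end{theorem}

The difficulty is that $\Sigma$ degenerates together with $X$. We get around it by saving some variance at the beginning and spending it later.

\begin{proof}
\emph{The steps.} We add $Y$ to the state, together with a number $v\ge0$, initially $0$, which records the variance still to be added to $Y$. Each step uses a constant $\gamma\in[-1,1]$ and the operator
\[
L^\gamma=L+M\cdot\nabla_Y+\tfrac12\Tr\big((\Sigma+\gamma I)\nabla_Y^2\big)-\gamma\,\partial_v .
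\]
The variable $v$ moves deterministically: a step of duration $\rho s$ replaces it by $v-\gamma\rho s$.

Suppose that $\tilde\Sigma=\Sigma(t,X)+\gamma I\succeq\varepsilon I$ at the current state, with $\varepsilon\le1$. We add coordinates $w'$ to the chart by writing the new value of $Y$ as $Y+(\rho\tilde\Sigma/2)^{1/2}w'$. The corresponding block of $A$ is $\tilde\Sigma^{-1/2}(\Sigma+\gamma I)\tilde\Sigma^{-1/2}$, the drift of $w'$ is $\sqrt{2\rho}\,\tilde\Sigma^{-1/2}M$, and there are no new cross terms. Hence the local operator is $N$-regular with $N=(R/\varepsilon)^C$. The function $V$ does not depend on $(Y,v)$. The proof of \eqref{decrement}, with a suitable absolute $p$, therefore shows that a sequence of steps with a fixed $\varepsilon$, started at $(t,X)$, has expected cost at most $C\varepsilon^{-C}V(t,X)$.

\emph{Two phases.} Let $c=\min(1,\lambda_1(\Sigma(0,x)))$. Choose $\varrho=\Lambda^{-C}<1$ so that $t+|X-x|\le\varrho$ implies $\Sigma(t,X)\succeq cI/2$ and, in the matrix case, $\lambda_2(X)\ge\lambda_2(x)/2$. As long as the current state satisfies $t+|X-x|\le\varrho$, we take $\gamma=-c/4$ and $\varepsilon=c/4$. Let $(\tau,X_\tau)$ be the first state that does not. At that time $v=c\tau/4$. From then on we take $\gamma=\varepsilon=c\tau/4$, so that $v$ stays nonnegative up to time $1$. At time $1$ we return $(X,Y+\sqrt v\,\mathsf G)$, where $\mathsf G$ is an independent standard Gaussian vector.

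\emph{Cost.} During the first phase, $\Tr X\le\Lambda^C$ on all the charts that are used. By \eqref{onU} in the matrix case, and directly on the orthant, $V(\tau,X_\tau)\le C\Lambda^Ce^{Cb}$. It remains to bound the negative moments of $\tau$. On these charts, $f=|X-x|^2$ satisfies $Lf\le\Theta$ and $\frac12[f,f]\le\Theta f$, with $\Theta=\Lambda^C$. For $0<s\le\varrho/2$, the function
\[
\Psi(t,X)=\frac s{t+s}\exp\Big(\frac{f(X)}{\Theta(t+s)}\Big)
\]
then satisfies $(\partial_t+L)\Psi\le0$. Thus $\E\Psi(\tau,X_\tau)\le1$ by \eqref{dynkin}. On $\{\tau\le s\}$ we have $|X_\tau-x|\ge\varrho/2$, whence
\[
\Px(\tau\le s)\le2\exp\big(-\varrho^2/(8\Theta s)\big).
\]
Every negative moment of $\tau$ of fixed order is therefore polynomial in $\Lambda$, which gives the cost bound.

\emph{Exactness.} For $\xi\in\R^{d'}$, apply Proposition \ref{riccati} with $f_0+\ip{f_1}X=\frac12\xi^T\Sigma\xi-\mathrm i\,\xi\cdot M$. The function
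\[
u(t,X)\exp\big(\mathrm i\,\xi\cdot Y-v|\xi|^2/2\big)
\]
is bounded by $1$ and is annihilated by $\partial_t+L^\gamma$ for every $\gamma$. It is thus a martingale along the walk. It is also a martingale along the true process, for which $\gamma=v=0$. Hence the output and $(X_1,Y_1)$ have the same Fourier--Laplace transform.
\end{proof}

In the model of Gourieroux and Sufana \cite{GS}, the log-prices of $d$ assets solve \eqref{Y} with $\Sigma=X$ and $M_l=\mathsf r-X_{ll}/2$, where $\mathsf r$ is the interest rate. Theorem \ref{prices} samples all the prices jointly with the covariance matrix, for any invertible $a$, any $\alpha>d-1$ and any positive definite $x$.

The theorem also covers affine diffusions $(X,Y)$ on $\R_+^d\times\R^{d'}$ whose diffusion matrix is nonsingular at the initial point and whose square-root factors have positive constant drifts. Indeed, by the admissibility conditions of \cite{DFS}, $X$ solves \eqref{cir} after scaling, $d\langle X^i,Y\rangle=X^i\mathsf c_i\,dt$ for constant vectors $\mathsf c_i$, and the drift of $Y$ is $\mathsf AY$ plus an affine function of $X$. The pair formed by $X$ and $e^{-t\mathsf A}(Y-\frac14\sum_i\mathsf c_iX^i)$ has the generator of \eqref{cir}--\eqref{Y}. Here we count the entries of $e^{\pm t\mathsf A}$ among the coefficients that can be evaluated. This class includes the multifactor Heston models with correlations in $(-1,1)$, with no Feller condition.

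\subsection{Jumps}

We return to the cone and add to $L$ the operator
\[
\mathcal Jf(X)=\int\big(f(X+\xi)-f(X)\big)\,\mathsf J(X,d\xi),\qquad \mathsf J(X,d\xi)=\mathsf m(d\xi)+\ip X{\mathsf n(d\xi)} .
\]
Here $\mathsf m$ is a finite measure on $\posm\setminus\{0\}$, and $\mathsf n$ is a finite $\posm$-valued measure on the same set. We assume that both have moments of all orders, and that the mass $|\mathsf J|(X)$ can be evaluated and the normalized kernel sampled at bounded cost. By \cite[Theorem 2.4]{CFMT}, $L+\mathcal J$ generates an affine process, which is conservative since the first moments are finite. For this process, $u(t,X)=\E_X[e^{-\ip\theta{X_{1-t}}}]$ is exponential-affine in $X$ and solves $(\partial_t+L+\mathcal J)u=0$.

\begin{theorem}\label{jumps}
Under the assumptions of Theorem \ref{main}, the marginal laws of this process can be sampled exactly at finite expected cost.
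\end{theorem}

\begin{proof}
Enlarge $\Lambda$ so that it bounds the total mass of $\mathsf m+\Tr\mathsf n$. We may then assume that $\rho|\mathsf J|\le N$ on each chart. When Algorithm \ref{algo1} returns $(s,y)$ with $s<h$, we add to $X(y)$ a jump drawn from the normalized kernel, with probability
\[
\rho\,|\mathsf J|(X(y))\,q_s(y)/r_s(y).
\]
This number is at most $1$ by Theorem \ref{step}(a). Identity \eqref{dynkin} then holds with $L+\mathcal J$ in place of $L$.

A jump increases all the eigenvalues, and $H\ge D$. Hence $H(X+\xi)\le H(X)(1+\Tr\xi/R)$, and
\[
\frac{\mathcal JV}V\le\int\Big(\big(1+\Tr\xi/R\big)^{p+1}-1\Big)\mathsf J(X,d\xi)\le(p+1)\int\Tr\xi\,(1+\Tr\xi)^p\,(\mathsf m+\Tr\mathsf n)(d\xi).
\]
If we add this constant to $\varpi$, the bound on $V$ in Proposition \ref{lyap} holds for $L+\mathcal J$. The proof of Theorem \ref{main} applies unchanged.
\end{proof}

\section{Conclusion and prospects}\label{sec5}

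Exact simulation of affine diffusions at polynomial cost does not require the Wishart structure, a gradient drift or an unattainable boundary. The only laws that have to be sampled directly are those of the one-dimensional theory.

Three cases of \eqref{sde} remain outside our results: a singular matrix $a$, a singular matrix $\bar\alpha-(d-1)a^Ta$, and an initial rank of at most $d-2$. For Wishart processes they are covered by \cite{AA}. For a general drift we do not know how to treat them. Also, the constants $C_1,C_2,C_3$ that come out of our proofs are large. We have not optimized them and we have not implemented the method, so we make no claim about its speed at practical accuracies.

\appendix

\section{Proofs of Section \ref{sec1}}\label{appA}

\subsection{Proof of Proposition \ref{riccati}}

After reversing time, the equation for $u$ reads
\[
\psi'=B^*(\psi)-2\psi^2+f_1,\quad\psi(0)=\theta,\qquad \phi'=\ip{\bar\alpha}\psi+f_0,\quad\phi(0)=0 .
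\]
The real part $\psi_R$ solves $\psi_R'=B^*(\psi_R)-2\psi_R^2+2(\operatorname{Im}\psi)^2+\operatorname{Re}f_1$. If $\psi_R\succeq0$ and $\psi_Rv=0$, then $v^TB^*(\psi_R)v=\ip{\psi_R}{B(vv^T)}\ge0$ by \eqref{inward}. This locally Lipschitz vector field thus points into the cone, and $\psi_R\succeq0$ as long as the solution exists. Since $\bar\psi\psi$ is Hermitian and nonnegative,
\[
\operatorname{Re}\Tr(\bar\psi\psi^2)=\Tr(\bar\psi\psi\,\psi_R)\ge0 .
\]
The derivative of $\Tr(\bar\psi\psi)$ is therefore bounded above by a constant times $1+\Tr(\bar\psi\psi)$, and there is no explosion. Finally, $\operatorname{Re}\phi\ge0$, so that $|u|\le1$. \qed

\subsection{Proof of Proposition \ref{lyap}}

By continuity, we may assume that the eigenvalues of $X$ are distinct. Let $v_i$ be the unit eigenvectors, and set $\Phi_i=\partial\Phi/\partial\lambda_i=\sum_{j\ne i}(\lambda_i+\lambda_j)^{-1}$. The second-order perturbation formula for eigenvalues and \eqref{cov} give
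\[
L\Phi=\sum_i2\lambda_i\frac{\partial\Phi_i}{\partial\lambda_i}+\sum_iv_i^T(\bar\alpha+B(X))v_i\,\Phi_i+\sum_{i<j}(\lambda_i+\lambda_j)\frac{\Phi_i-\Phi_j}{\lambda_i-\lambda_j}.
\]
The first sum equals $-2\Upsilon$.

For the second sum, write $X=\lambda_iv_iv_i^T+X'$, with $X'\succeq0$ and $X'v_i=0$. Condition \eqref{inward} gives $v_i^TB(X)v_i\ge-\|B\|\lambda_i$. Since $\sum_i\Phi_i=2\Upsilon$ and $\sum_i\lambda_i\Phi_i=D$, the second sum is at least $2(d-1+\delta)\Upsilon-D\|B\|$.

The third sum equals
\[
-\sum_{i<j}\sum_{k\ne i,j}\frac{\lambda_i+\lambda_j}{(\lambda_i+\lambda_k)(\lambda_j+\lambda_k)}\ge-\sum_{i<j}\sum_{k\ne i,j}\Big(\frac1{\lambda_i+\lambda_k}+\frac1{\lambda_j+\lambda_k}\Big)=-2(d-2)\Upsilon .
\]
Adding the three bounds, we get $L\Phi\ge2\delta\Upsilon-D\|B\|$.

Next, $LR\le(1+b)R$ and $[R,R]=4\Tr X\le4R$. Hence
\begin{equation}\label{LRp}
L(R^p)\le(\varpi-1)R^p,\qquad L\log R\le1+b .
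\end{equation}
It follows that $LH\le K-1-2\delta\Upsilon$. Moreover, $[R,\Phi]=4D$, so that $[R,H]=4D(\Tr X/R-1)\le0$. Therefore
\[
(\partial_t+L)V\le e^{\varpi(1-t)}R^p\,(-H+K-1-2\delta\Upsilon)\le-R^p(1+2\delta\Upsilon).\qquad\qed
\]

\section{Proofs of Section \ref{sec2}}\label{appB}

\subsection{Estimates on the frozen kernel}

We set
\begin{gather*}
\Delta^2=\sum_i\frac{(\sqrt{z_i}-\sqrt{z_i^0})^2}t+\frac{|w|^2}{4t},\qquad \zeta_i=(z_i/t)^{-\kappa},\\
G=\sum_iz_i(\partial_iE_t)^2+\sum_j(\partial_jE_t)^2 .
\end{gather*}

\begin{lemma}\label{frozen}
The following bounds hold for all $t>0$ and all $y$.
\begin{enumerate}
\item[(a)] $|E_t-\Delta^2|\le\Delta^2/2+32N^3$.
\item[(b)] Each of $G$, $|\partial_iE_t|$, $z_i|\partial_i^2E_t|$ and $|\partial_j^2E_t|$ is $\lesssim(1+\Delta^2)/t$. The mixed second derivatives of $E_t$ vanish.
\item[(c)] $|t\,\partial_t\log\bar g_t-\Delta^2|\le3N^2$.
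\item[(d)] $\zeta_i^2g_t\le4g_t^{(i)}$ and $(1+\Delta^2)(1+\sum_i\zeta_i^2)\,g_t\lesssim\hat g_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first need bounds on a ratio of Bessel functions, of a kind that goes back to Amos \cite{Amos}. Let $\beta\in[1/N,N]$, $F=F_\beta$, $\lambda=F'/F$ and $\mu(v)=v\lambda(v)$. The equation $vF''+\beta F'=F$ gives
\[
v\lambda'=1-\beta\lambda-v\lambda^2,\qquad\lambda(0)=1/\beta .
\]
Differentiating, we find that $\lambda'(0)<0$, and that $v\lambda''=-\lambda^2<0$ at any zero of $\lambda'$. Hence $\lambda'<0$ everywhere, and $0<\lambda\le N$. The number $\mu(v)$ is the mean of the law on the integers with weights proportional to $v^n/(n!\Gamma(\beta+n))$, and $v\mu'(v)$ is its variance. Hence $\mu'\ge0$, and
\begin{equation}\label{ratio}
-\lambda\le v\lambda'\le0 .
\end{equation}
Multiplying by $v$, we get $\mu^2+(\beta-1)\mu\le v\le\mu^2+\beta\mu$. Thus $\sqrt v-\beta\le\mu\le\sqrt v+1$. Together with $0\le\mu\le Nv$, this shows that $\tilde\mu=\mu-\sqrt v$ satisfies
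\[
|\tilde\mu|\le N\min(1,\sqrt v)\le\frac{2N\sqrt v}{1+\sqrt v}.
\]

The quantities in (a)--(c) split over at most $N$ coordinates, and the Gaussian coordinates are immediate. Consider then a single coordinate $z$. Write $s=\sqrt{z/t}$, $s_0=\sqrt{z^0/t}$, $v=s^2s_0^2$ and $\Delta=|s-s_0|$, and let $E$ be its contribution to $E_t$. Since $s_0\le\Delta+\min(s,s_0)$, we have $s_0/(1+ss_0)\le1+\Delta$.

(a) We have $dE/ds=2(s-s_0)-2\tilde\mu/s$ and $|\tilde\mu|/s\le2Ns_0/(1+ss_0)$. Integrating from $s_0$ to $s$, we obtain
\[
|E-\Delta^2|\le4N\Big|\log\frac{1+ss_0}{1+s_0^2}\Big|\le8N\log(1+\Delta)\le\frac{\Delta^2}2+32N^2 .
\]

(b) We have $t\partial_zE=1-s_0^2\lambda(v)$, and
\[
s\,|1-s_0^2\lambda|=|s-s_0-\tilde\mu/s|\le3N(1+\Delta).
\]
This bounds $z(\partial_zE)^2$, and it bounds $|\partial_zE|$ when $s\ge1$. When $s\le1$, we use $s_0\le1+\Delta$ and $\lambda\le N$. In both cases $s_0^2\lambda\lesssim1+\Delta^2$. By \eqref{ratio}, $tz|\partial_z^2E|=s_0^2|v\lambda'|\le s_0^2\lambda$.

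(c) The contribution of $z$ to $t\,\partial_t\log\bar g_t$ is $s^2+s_0^2-2\mu-\beta=\Delta^2-2\tilde\mu-\beta$.

(d) We return to all coordinates. For $u\ge1/N$ we have $2\kappa\le u/2$. The log-convexity of $\Gamma$ gives
\[
\frac{\Gamma(u-2\kappa)}{\Gamma(u)}=\frac u{u-2\kappa}\,\frac{\Gamma(u+1-2\kappa)}{\Gamma(u+1)}\le\frac2{\Gamma(1+2\kappa)}\le4 .
\]
Hence $F_\beta\le4F_{\beta-2\kappa}$, which is the first inequality. Integrating (c) from $t$ to $t'$ gives $\log(g_{t'}/g_t)\ge\Delta^2/(2N^2)-3$, where $\Delta$ is taken at time $t$. Thus $(1+\Delta^2)g_t\le2e^3N^2g_{t'}$. Since $\zeta_i$ increases with $t$, the second inequality follows from the first one at time $t'$.
\end{proof}

\subsection{Proof of Theorem \ref{step}}

We omit the subscript $t$ from $\bar g$, $\eta$, $E$ and $\bar E$. The constants hidden in $\lesssim$ do not depend on $C_1$. We may therefore make any quantity that is $\lesssim t^c$, with an absolute $c>0$, as small as we wish by increasing $C_1$.

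\emph{First step: localization.} By Lemma \ref{frozen}(a),
\begin{equation}\label{Ebar}
\tfrac12(\Delta^2+N^7)\le\bar E\lesssim1+\Delta^2 .
\end{equation}
Thus $0\le\eta\le1$. On $\{\eta>0\}$ we have $\Delta^2\le2t^{-1/4}$. Since $|w|\le2\sqrt t\Delta$ and $|z_i-z_i^0|\le\sqrt t\Delta(2\sqrt N+\sqrt t\Delta)$, we get
\begin{equation}\label{radius}
|y-y^0|\lesssim t^{3/8}\qquad\text{on }\{\eta>0\}.
\end{equation}
This proves the statement on the support. The estimates in the next four steps are made on $\{\eta>0\}$.

\emph{Second step: the frozen operator.} Let $f=\bar g\eta^4$ and $\MM=(\LL_0-\partial_t)f$. With $n(t)=\partial_t\log\bar g_t(y^0)$, the equation $\partial_t\bar g=\LL_0\bar g$ gives $(\LL_0-\partial_t)E=G-n(t)$. Therefore
\[
\MM=\bar g\Big(4\eta^3t^{1/4}\Big(\frac{\bar E}{4t}+G+n(t)\Big)+12\eta^2t^{1/2}G\Big).
\]
By Lemma \ref{frozen}(c) and \eqref{Ebar}, $t|n(t)|\le3N^2\le\bar E/8$. With Lemma \ref{frozen}(b), we deduce that
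\begin{equation}\label{margin}
\bar g\Big(\tfrac12\eta^3t^{-3/4}\bar E+12\eta^2t^{1/2}G\Big)\le\MM\lesssim\bar g\,t^{-3/4}(1+\Delta^2).
\end{equation}

\emph{Third step: conjugation by the weight.} We have $q_t=c_*e^\omega f$, where
\[
\omega=\sum_i\big((\beta_i-1)\log z_i+z_i^{1-\kappa}\big),\qquad c_*=\exp\Big(-\sum_i(z_i^0)^{1-\kappa}\Big).
\]
Write $\LL=\sum a_{pp'}\partial_p\partial_{p'}+\sum c_p\partial_p$ with a symmetric matrix $(a_{pp'})$, and set
\[
J_p=e^{-\omega}\sum_{p'}\partial_{p'}(a_{pp'}e^\omega)-c_p,\qquad P=\sum_p(\partial_pJ_p+J_p\partial_p\omega).
\]
The product rule gives
\begin{equation}\label{conj}
r_t=c_*e^\omega\,(\LL+2J\cdot\nabla+P-\partial_t)f .
\end{equation}
Let $\ell=1+\sum_i|\log z_i|$. Since $\beta_i$ does not depend on $z_i$,
\[
\partial_i\omega=\frac{\beta_i-1}{z_i}+(1-\kappa)z_i^{-\kappa}+\sum_{i'}\partial_i\beta_{i'}\log z_{i'},\qquad \partial_j\omega=\sum_i\partial_j\beta_i\log z_i .
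\]
By the definition of $\beta_i$, the function $\sigma_i\beta_i-c_i$ vanishes at $z_i=0$. It is thus $z_i$ times a function whose $C^1$ norm is $\lesssim1$. Substituting into $J$, we find
\begin{equation}\label{flux}
J_i=(1-\kappa)\sigma_iz_i^{1-\kappa}+z_i\Theta_i,\qquad J_j=(1-\kappa)\sum_ie_{ij}z_i^{1-\kappa}+\Theta_j .
\end{equation}
Here each $\Theta_p$ has the form $\theta_{p0}+\sum_i\theta_{pi}\log z_i$, with coefficients whose spatial $C^1$ norms are $\lesssim1$.

Up to errors $\lesssim\ell^2$, we now have
\[
\partial_iJ_i=(1-\kappa)^2\sigma_iz_i^{-\kappa},\qquad J_i\partial_i\omega=(1-\kappa)\sigma_i(\beta_i-1)z_i^{-\kappa},
\]
while $|\partial_jJ_j+J_j\partial_j\omega|\lesssim\ell^2$. Hence
\begin{equation}\label{potential}
|P-P_0|\lesssim\ell^2,\qquad P_0=(1-\kappa)\sum_i\sigma_i(\beta_i-\kappa)z_i^{-\kappa}.
\end{equation}
Since $\beta_i\ge4\kappa$, we have $P_0\lesssim\sum_iz_i^{-\kappa}\lesssim P_0$. Moreover, $|\log z|^6\le(6/\kappa)^6z^{-\kappa}$ for $z\le1$, so that $\ell^6\lesssim1+P_0$.

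\emph{Fourth step: positivity.} We write $\LL-\LL_0+2J\cdot\nabla=\mathcal E_1+\mathcal E_2$, where
\begin{align*}
\mathcal E_1&=\sum_i\Big((\sigma_i-1)(z_i\partial_i^2+\beta_i^0\partial_i)+\sigma_i(\beta_i-\beta_i^0)\partial_i\Big)+2\sum_{i,j}z_ie_{ij}\partial_i\partial_j+\sum_{j,l}(A_{jl}-\delta_{jl})\partial_j\partial_l,\\
\mathcal E_2&=\sum_i(c_i-\sigma_i\beta_i+2J_i)\partial_i+\sum_j(c_j+2J_j)\partial_j .
\end{align*}
The derivatives of $f$ are
\begin{align*}
\partial_pf&=-\bar g\,(\eta^4+4t^{1/4}\eta^3)\,\partial_pE,\\
\partial_p\partial_{p'}f&=\bar g\,(\eta^4+8t^{1/4}\eta^3+12t^{1/2}\eta^2)\,\partial_pE\,\partial_{p'}E-\bar g\,(\eta^4+4t^{1/4}\eta^3)\,\partial_p\partial_{p'}E .
\end{align*}
By Lemma \ref{frozen}(b) and \eqref{margin}, each of $z_i\partial_i^2f$, $\partial_if$, $z_i\partial_i\partial_jf$ and $\partial_j\partial_lf$ is, in absolute value,
\[
\lesssim\bar g\,(\eta^3\bar E/t+\eta^2t^{1/2}G)\lesssim t^{-1/4}\MM .
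\]
Their coefficients in $\mathcal E_1$ are $\lesssim t^{3/8}$, by (i), (ii) and \eqref{radius}. Hence $|\mathcal E_1f|\lesssim t^{1/8}\MM$.

By \eqref{flux}, the coefficients of $\partial_i$ and $\partial_j$ in $\mathcal E_2$ are $\lesssim\sqrt{z_i}\,\ell$ and $\lesssim\ell$, respectively. Using $2uv\le u^2+v^2$, we get
\[
|\mathcal E_2f|\lesssim\ell\,\bar g\,(\eta^4+t^{1/4}\eta^3)\sqrt G\lesssim t^{3/8}\bar g\,(\eta^4G+\eta^2t^{1/2}G)+t^{-3/8}\ell^2f\lesssim t^{1/8}\MM+t^{-3/8}\ell^2f .
\]
The error in \eqref{potential} also contributes $\lesssim t^{-3/8}\ell^2f$. Young's inequality gives $t^{-1/2}\ell^2\le t^{-3/4}+\ell^6$, and \eqref{margin} gives $t^{-3/4}f\le\MM$. Therefore $t^{-3/8}\ell^2f\lesssim t^{1/8}(\MM+P_0f)$. Altogether,
\[
\big|(\LL+2J\cdot\nabla+P-\partial_t)f-(\MM+P_0f)\big|\lesssim t^{1/8}(\MM+P_0f).
\]
For $C_1$ large enough, \eqref{conj} yields
\begin{equation}\label{twosided}
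\tfrac12c_*e^\omega(\MM+P_0f)\le r_t\le\tfrac32c_*e^\omega(\MM+P_0f).
\end{equation}
By \eqref{margin} and \eqref{Ebar}, this implies $r_t\ge\frac18N^7q_t\ge Nq_t$.

\emph{Fifth step: domination.} By \eqref{radius},
\[
\epsilon:=\sum_i|\beta_i-\beta_i^0|\lesssim t^{3/8},\qquad \epsilon':=\sum_i\big|z_i^{1-\kappa}-(z_i^0)^{1-\kappa}\big|\lesssim t^{1/4}.
\]
Also $|\log z_i|\le\log(N+1)+|\log t|+\kappa^{-1}\log^+\zeta_i$. Hence
\begin{equation}\label{logchi}
|\log\chi|\le\epsilon'+\epsilon\big(\log(N+1)+|\log t|\big)+\frac\epsilon\kappa\max_i\log^+\zeta_i .
\end{equation}
For $C_1$ large enough, the first two terms add up to at most $1$, and $\epsilon\le\kappa$. Thus $\chi\le e(1+\sum_i\zeta_i)$. Now $c_*e^\omega\bar g=\chi g_t$ and $P_0\lesssim t^{-3/4}\sum_i\zeta_i$. From \eqref{margin}, \eqref{twosided} and Lemma \ref{frozen}(d), we obtain
\[
q_t+t^{3/4}r_t\lesssim(1+\Delta^2)\Big(1+\sum_i\zeta_i^2\Big)g_t\lesssim\hat g_t .
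\]
This proves (c). It also shows that $\int_0^t\!\int r_s\,dy\,ds\lesssim t^{1/4}$.

\emph{Sixth step: the mean value formula.} Fix $t>0$. The function $f$ is $C^2$ on $U$, up to the faces $z_i=0$, and it vanishes near the other faces. Moreover, $e^\omega$ is bounded by a constant times $\prod_iz_i^{1/N-1}$, so that $e^\omega(\ell^2+P_0)$ is integrable.

Apply Green's formula to $q_t$ and $\varphi$ on $U\cap\{z_i>\varepsilon\text{ for all }i\}$. Up to sign, the boundary integrand on $\{z_i=\varepsilon\}$ is
\[
c_*e^\omega\Big(\sum_pa_{ip}(f\partial_p\varphi-\varphi\partial_pf)-J_if\varphi\Big).
\]
Each $a_{ip}$ contains the factor $z_i$. By \eqref{flux}, the boundary integral is $O(\varepsilon^{1/N-\kappa}|\log\varepsilon|)$, which tends to $0$. Thus $\int q_t\LL\varphi=\int\varphi\,\LL^*q_t$, and
\begin{equation}\label{ddt}
\frac d{dt}\int q_t\varphi\,dy=\int q_t(\partial_t+\LL)\varphi\,dy-\int r_t\varphi\,dy .
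\end{equation}

It remains to let $t\to0$. By Lemma \ref{frozen}(d), $\Delta^2$ and $\zeta_i^2$ have bounded expectations under $g_t$. Hence, in probability under $g_t$, we have $y\to y^0$ and $\eta\to1$, and also $\chi\to1$ by \eqref{logchi}. The variables $\chi\eta^4$ are bounded in $L^2(g_t)$, so they tend to $1$ in $L^1(g_t)$. Therefore $\int q_t\varphi\,dy\to\varphi(0,y^0)$, and integrating \eqref{ddt} gives \eqref{mean}.

Taking $\varphi=1$ shows that $\nu$ has mass one and that $\int q_t\,dy=1-\int_0^t\!\int r_s\,dy\,ds$. This is at least $1/2$ for $C_1$ large enough. \qed

\section{Proof of Proposition \ref{chartprop}}\label{appC}

In this proof, $\lambda_i=\lambda_i(x)$. We call a function on $U$ \emph{tame} if it is bounded by $R(x)^C$ together with its first two derivatives, with $C$ independent of $C_3$. We take $C_3\ge2$, so that $|w_{ij}|\le1/(4d)$ on $U$. Note that $z^0\le R(x)$, and that $\lambda_i+\lambda_j\ge\rho$ whenever $(i,j)\ne(1,1)$.

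\emph{First step: the inverse map.} Set $\tilde X=x_*^{-1/2}X_*x_*^{-1/2}$ and $o=(\rho x_*)^{-1/2}X_{*1}$. For $i,j\ge2$ we have $s_{ij}^2\le2\lambda_i\lambda_j$ and $s_{1j}^2\le\rho\lambda_j$. The entries of $\tilde X-I$ and $o$ are therefore linear in $w$, with coefficients at most $\sqrt2$ and $1$, respectively. On $U$ this gives $\frac12I\preceq\tilde X\preceq\frac32I$ and $|o|\le1$, so $\tilde X^{-1}$ is tame.

Let $S=2\rho z$ be the Schur complement, and let $v$ be the vector with $v_1=1$ and $v_*=-X_*^{-1}X_{*1}$. Then $Xv=(S,0,\dots,0)^T$, and the following functions are tame:
\begin{gather*}
X_{11}/\rho=2z+o^T\tilde X^{-1}o,\qquad v_*=-(\rho x_*^{-1})^{1/2}\tilde X^{-1}o,\\
S\Tr X_*^{-1}=2z\Tr(\rho x_*^{-1}\tilde X^{-1}).
\end{gather*}
So are the entries of $X$ and of $\bar\alpha+B(X)$.

Since $X_*\succeq x_*/2$ and $S\ge0$, we have $X\succeq0$. By interlacing, $\lambda_2(X)\ge\lambda_2/2$. The bounds on the trace in \eqref{onU} follow from $\Tr x_*\ge\Tr x/2$ and $0\le X_{11}\le\lambda_1+4\rho$. If $\lambda_2\le1$, then
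\[
\lambda_1(X)+\lambda_2(X)\le X_{11}+X_{22}\le7\rho,
\]
which gives the last bound in \eqref{onU} because $\delta\ge1/\Lambda$. If $\lambda_2>1$, then $\rho=1$ and this bound is trivial.

\emph{Second step: the normal coordinate.} The number $S(X)$ is the minimum of $u^TXu$ over the vectors $u$ with $u_1=1$. For a small symmetric matrix $Q$, we thus have
\[
S(X+Q)=S+v^TQv-(Qv)_*^TX_*^{-1}(Qv)_*+O(|Q|^3).
\]
By \eqref{cov}, the vector $(dX\,v)_*$ has covariance $(|v|^2X_*+SI)\,dt$. Hence
\begin{gather*}
LS=v^T(\bar\alpha+B(X))v-(d-1)|v|^2-S\Tr X_*^{-1},\qquad [S,S]=4S|v|^2,\\
[S,X_{1l}]=2Sv_l,\qquad [S,X_{kl}]=0\qquad(k,l\ge2).
\end{gather*}
In the notation of \eqref{localop}, the operator $\rho L$ therefore has $\sigma=|v|^2\ge1$, and the drift of $z$ is $LS/2$. The cross coefficient with $w_{1l}$ is $\rho v_l/s_{1l}$, and the other cross coefficients vanish. Since $\rho/s_{ij}\le\sqrt2$, all these functions are tame. At $y^0$ we have $v_*=0$, so that $\sigma=1$ and $e=0$.

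When $z=0$, we have $Xv=0$, and $v^TB(X)v\ge0$ by \eqref{inward}. The boundary exponent thus satisfies
\[
\beta=\frac12\Big(\frac{v^T(\bar\alpha+B(X))v}{|v|^2}-(d-1)\Big)\ge\frac\delta2 ,
\]
and it is bounded above by $R(x)^C$.

\emph{Third step: the other coordinates.} The drift of $w_{ij}$ is $\rho(\bar\alpha+B(X))_{ij}/s_{ij}$, which is tame. The entry of $A$ for $w_{ij}$ and $w_{kl}$ is the right-hand side of \eqref{cov} multiplied by $\rho/(2s_{ij}s_{kl})$. At $X=x$ this gives $A=I$. Each entry of $A-I$ is then a sum of at most four terms of the form
\[
\frac{\rho\,(X_{ik}-x_{ik})}{2s_{ij}s_{kj}},\qquad(i,j)\ne(1,1),\quad(k,j)\ne(1,1),
\]
where $s$ and $w$ are extended symmetrically. If $(i,k)\ne(1,1)$, then $X_{ik}-x_{ik}=s_{ik}w_{ik}$, and
\[
\Big(\frac{\rho s_{ik}}{s_{ij}s_{kj}}\Big)^2\le\frac{4\rho(\lambda_i+\lambda_k)}{(\lambda_i+\lambda_j)(\lambda_k+\lambda_j)}\le\frac{4\rho}{\lambda_k+\lambda_j}+\frac{4\rho}{\lambda_i+\lambda_j}\le8 .
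\]
If $i=k=1$, then $(X_{11}-x_{11})/\rho$ is tame and $\rho^2/s_{1j}^2\le2$. Hence $A$ is tame.

Conditions (i)--(iii) now hold for $C_3$ large enough. All the coefficients are given by a bounded number of matrix products, inverses and applications of $B$. They can therefore be evaluated, with their first two derivatives, in $Cd^C$ operations. \qed

\end{document}
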